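\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\relint}{relint}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Every generating body is strongly monotypic or has a smooth core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bui's theorem on generating polytopes to all convex bodies: a body is strongly monotypic if and only if it is generating and its extreme normal vectors fill no three-dimensional convex cone. Over a maximal such cone, a projection of a generating body is necessarily of class $C^2_+$. As a consequence, we characterize the generating bodies that are smooth, strictly convex or centrally symmetric.
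\end{abstract}

\maketitle

\section{Introduction}
A convex body $K\subset\R^n$ (compact, with interior points) is \emph{generating} if each nonempty intersection of translates of $K$ is a Minkowski summand of $K$. By a theorem of Karasev \cite{karasev}, it is enough to test pairs of translates. Planar bodies, ellipsoids and direct sums of generating bodies are examples \cite{bp}.

The polytopes with this property are well understood. McMullen, Schneider and Shephard \cite{mss} showed that strongly monotypic polytopes are generating, and Bui \cite{bui} proved the converse, which they had conjectured. By Condition $DD$ of \cite[Theorem 6]{bui}, a polytope is strongly monotypic exactly when no $n+1$ of its facet normals are in \emph{conical position}, that is, strictly separated from $0$ by a hyperplane with none in the positive hull of the others. Such sets of normals are described explicitly in the preprint \cite{bui2}. At the other extreme, Ivanov \cite{ivanov} gave a criterion for sets assumed to be both smooth and strictly convex. We treat bodies about which nothing is assumed.

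Let $h$ be the support function of $K$. A \emph{normal} of $K$ will mean an extreme normal vector: a vector $u\ne0$, of any length, such that $u=a+b$ and $h(u)=h(a)+h(b)$ force $a,b$ to be nonnegative multiples of $u$. We write $N$ for the set of normals. For a polytope these are the facet normals. We use Condition $DD$ as a definition and call a body \emph{strongly monotypic} if no $n+1$ of its normals are in conical position.

The ball shows that Bui's theorem cannot hold verbatim for all bodies. Define a \emph{core} of $K$ to be a maximal convex cone of dimension at least $3$ contained in $N\cup\{0\}$. Cores turn out to be the only obstruction.

\begin{theorem}\label{thm:main}
A convex body is strongly monotypic if and only if it is generating and has no core.
\end{theorem}

A body whose unit normals have two-dimensional Hausdorff measure zero has no core. In particular, Theorem \ref{thm:main} contains the main theorem of \cite{bui}, which our proof does not use.

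Next we describe the cores. For a subspace $W$, let $K_W$ be the orthogonal projection of $K$ onto $W$; its support function is $h|_W$. If the Hessian of $h|_W$ at $u$ is positive definite on $W\cap u^\perp$, we denote the inverse quadratic form on $W\cap u^\perp$ by $\II_u$. It is $|u|$ times the second fundamental form of $K_W$ at the point with normal $u$. The relevant condition is
\begin{equation}\label{eq:mtw}
\II_{u+v}[\xi]\le \II_u[\xi]+\II_v[\xi]\qquad\text{whenever }\xi\perp u,v\text{ and }u,v,u+v\neq0.
\end{equation}

\begin{theorem}\label{thm:core}
Let $Q$ be a core of a generating body $K$, and let $W=\spn Q$. Then $h|_W$ is of class $C^2$ on $(\relint Q)\setminus\{0\}$, its Hessian at each such $u$ is positive definite on $W\cap u^\perp$, and \eqref{eq:mtw} holds for $u,v\in\relint Q$ and $\xi\in W$. If $K$ is not a direct sum of bodies of lower dimension, it has no other core.
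\end{theorem}

This leads to complete characterizations in three classes. Recall that \emph{smooth} only means that each boundary point lies on a unique supporting hyperplane, while $C^2_+$ means that the boundary is $C^2$ with positive Gauss curvature.

\begin{theorem}\label{thm:smooth}
For a convex body $K\subset\R^n$ with $n\ge3$, the following are equivalent:

(i) $K$ is generating and smooth.

(ii) $K$ is generating and strictly convex.

(iii) $K$ is of class $C^2_+$ and satisfies \eqref{eq:mtw} with $W=\R^n$.
\end{theorem}

\begin{theorem}\label{thm:symmetric}
A centrally symmetric convex body is generating if and only if it is a direct sum of segments, planar bodies, and $C^2_+$ bodies satisfying \eqref{eq:mtw}.
\end{theorem}

For polytopes, Theorem \ref{thm:symmetric} is known \cite{mss}. Inequality \eqref{eq:mtw} is an analogue of the Ma--Trudinger--Wang condition of optimal transport \cite{mtw}, and its relation to the generating property parallels Loeper's maximum principle \cite{loeper,lt}. In view of these works and of \cite{ivanov}, we do not claim the criterion for bodies already known to be $C^2_+$. The new point of Theorem \ref{thm:smooth} is that this regularity is automatic.

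Section \ref{sec:normals} collects facts on normals. We prove Theorem \ref{thm:main} in Section \ref{sec:circuits}, Theorem \ref{thm:core} in Section \ref{sec:core}, and the other two theorems in Section \ref{sec:classes}. Standard convexity is taken from \cite{schneider}.

One might hope that every generating body is a direct sum of strongly monotypic bodies and smooth bodies. This is false: a half-ball is generating, and its core is a halfspace (Remark \ref{rem:half}). For indecomposable bodies with a core other than $\R^n$, Theorem \ref{thm:core} gives necessary conditions only, and we leave a converse open.

\section{Normals of a generating body}\label{sec:normals}
Assume that $0$ is interior to $K$. We say that $u$ \emph{supports} $K$ at $x\in K$ if $\ip ux=h(u)$, and we write $F(u)=F(K,u)$ for the set of such $x$. For $u\neq0$, let $T(u)$ be the cone over the smallest face of the polar body that contains $u/h(u)$. Thus $u\in N$ if and only if $T(u)$ is a ray. We use the following facts freely. The function $h$ is linear on $T(u)$, and $u$ is a sum of at most $n$ normals in $T(u)$. If vectors $a_i$ support $K$ at a common point, they all lie in $T(\sum a_i)$. Finally, $K$ is the intersection of the supporting halfspaces of its normals.

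Whenever $L=(K+\xi)\cap(K-\xi)$ is nonempty, put
\[
\sigma(u,\xi)=h(u)-h_L(u)=\min\{h(u)-\ip ux: x\pm\xi\in K\}.
\]
This function is nonnegative, and it is even and convex in $\xi$. It vanishes exactly when $F(u)$ contains a translate of $[-\xi,\xi]$. If $L$ has interior points, the usual formula for the support function of an intersection gives
\begin{equation}\label{eq:dual}
\sigma(u,\xi)=\max_{a+b=u}\bigl(\ip{b-a}{\xi}+h(u)-h(a)-h(b)\bigr).
\end{equation}
Now $L$ is a summand of $K$ if and only if $h-h_L$ is convex. Hence \emph{$K$ is generating if and only if $\sigma(\cdot,\xi)$ is convex for every $\xi$}. In the following two lemmas $K$ is generating. The first one extends monotypy to general bodies.

\begin{lemma}\label{lem:mono}
(a) The set $N\cup\{0\}$ is closed.

(b) If $X\subset N$ is finite and $0\ne w\in\pos X$, then $T(w)\subseteq\pos X$.

(c) If $X,Y\subset N$ are finite and $\pos X\cap\pos Y$ is the ray through $w$, then $w\in N$.

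(d) If $u_k\to w\in N$, then along a subsequence the cones $T(u_k)$ contain normals tending to $w$.
\end{lemma}
\begin{proof}
Let $Z(u)=\{b-a:a+b=u,\ h(a)+h(b)=h(u)\}$, a compact convex set. For small $\xi$ the maximizers in \eqref{eq:dual} are bounded, so
\[
\lim_{\lambda\downarrow0}\sigma(u,\lambda\xi)/\lambda=h_{Z(u)}(\xi).
\]
Therefore $h_{Z(u)}(\xi)$ is sublinear, hence continuous, in $u$. As $u\in N\cup\{0\}$ is equivalent to $Z(u)=[-u,u]$, we get (a).

If $w=\sum y_k$ with $y_k\in N$, sublinearity gives $Z(w)\subseteq\sum[-y_k,y_k]$. For $b\in T(w)$ and small $\epsilon>0$ we have $2\epsilon b-w\in Z(w)$, so $\epsilon b\in\sum[0,y_k]$. This proves (b), and (c) follows.

For (d), write $u_k$ as a sum of at most $n$ normals in $T(u_k)$. They are bounded, because their $h$-values add up to $h(u_k)$. Their subsequential limits lie in $T(w)$ and add up to $w$, so one of them is a positive multiple of $w$. Rescale.
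\end{proof}

\begin{lemma}\label{lem:roof}
Let $C\subset N$ be finite and separated from $0$, let $W=\spn C$, and let $w\in N\cap\relint\pos C$.

(a) Suppose that $Y\subset N$ is linearly independent modulo $W$, and that the vectors of $Y\cup\{w\}$ support $K$ at a common point. Then $h(y+p)=h(y)+h(p)$ for $y\in\pos Y$ and $p\in\pos C$. Moreover, the projection of $\bigcap_{y\in Y}F(y)$ onto $W$ contains $F(K_W,p)$ for every $p\in\relint\pos C$.

(b) If all normals near $w$ lie in $W$, then no nonzero vector of $\pos C$ is a limit of normals outside $W$.
\end{lemma}
\begin{proof}
The set $C$ positively spans $W$ modulo $\R w$. So for each nonzero $p\in\pos C$, Carath\'eodory's theorem gives $C'\subset C$ and $p'\in\pos C'$ with
\begin{equation}\label{eq:complement}
p+p'=cw,\qquad w\notin\pos C'.
\end{equation}
Here $c>0$, since $\pos C$ is pointed.

(a) Suppose $t=y+p$ is a normal, with $y\in\pos Y$ and $p\in\pos C$ both nonzero. Then $t+p'=y+cw$, and so $w\in T(y+cw)\subseteq\pos(\{t\}\cup C')$. As $t\notin W$, this contradicts \eqref{eq:complement}. Hence every normal in $\pos(Y\cup C)$ lies in $\pos Y$ or in $\pos C$.

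Now decompose any $y+p$ into normals of $T(y+p)\subseteq\pos(Y\cup C)$. By the independence of $Y$, those in $\pos Y$ add up to $y$ and the others to $p$, which gives the additivity. Taking $y=\sum Y$, we see that the support function of the projection of $F(y)=\bigcap_{y'\in Y}F(y')$ equals $h$ on $\pos C$. The last claim follows, because the face in direction $p$ is determined by the support function near $p$.

(b) Let $y_k\to p$ with $y_k\in N\setminus W$. By Lemma \ref{lem:mono}(b) and (d), the cones $\pos(\{y_k\}\cup C')$ contain normals tending to $w$. These eventually lie in $W$, hence in $\pos C'$, contrary to \eqref{eq:complement}.
\end{proof}

\section{Conical circuits and cores}\label{sec:circuits}
A \emph{circuit} is a minimal linearly dependent set. A \emph{conical circuit} is a circuit $U\sqcup V\subset N$ with $|U|,|V|\ge2$ and $\sum U=\sum V$. This common sum $w$ is its \emph{crossing}. Note that $\spn U\cap\spn V=\R w$.

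Any $n+1$ normals in conical position contain a conical circuit, up to scaling. Conversely, adding independent normals to a conical circuit produces $n+1$ normals in conical position. So $K$ is strongly monotypic if and only if it has no conical circuit.

In the next two propositions, $K$ is generating and $U\sqcup V$ is a conical circuit with crossing $w$. By Lemma \ref{lem:mono}(c), $w$ is a normal.

\begin{proposition}\label{prop:key}
The relative interior of $\pos U$ contains a normal that is not a multiple of $w$.
\end{proposition}

The geometric idea comes from \cite{bui}: two translates are made to meet slightly below $F(w)$, where the body is wider. The new difficulty is that normals may accumulate, so that a minimal configuration and a face that is a product of simplices need not be available.

\begin{proof}
Suppose the contrary.

\emph{Step 1: choice of $U$.} The ray of $w$ is isolated among the normals in $\pos U$. So we can minimize $\sum h(u_i)$ over the representations $w=\sum u_i$ by at most $n$ normals in $\pos U$ that are not multiples of $w$. A minimizer with the fewest terms is linearly independent. We rename it $U$, and put $\cU=\spn U$ and
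\[
\gamma=\sum h(u_i)-h(w)>0.
\]
Up to scaling, the only normals in $\pos U$ are $w$ and the $u_i$. Indeed, any other normal $y=\sum c_iu_i$ has $h(y)<\sum c_ih(u_i)$, and with $c=\max c_i$ the representation $cw=y+\sum(c-c_i)u_i$ would be better. By Lemma \ref{lem:mono}(b), $h$ is therefore linear on $\pos(\{w\}\cup U\setminus\{u_i\})$ for each $i$. That is, these generators support $K$ at a common point.

\emph{Step 2: choice of $V$.} We arrange that $V\subset N$ is finite and separated from $0$, that $w\in\relint\pos V$, and that $\cV=\spn V$ contains all normals near $w$ and meets $\cU$ in $\R w$.

In \emph{Case A}, the ray of $w$ is isolated in $N$. Then we apply Step 1 to the given $V$.

In \emph{Case B} it is not isolated, and we discard the given $V$. Fix a finite set $Y_0\subset N$ that positively spans $\R^n$. For small $\epsilon$, the normals within angle $\epsilon$ of $w$ span a subspace independent of $\epsilon$. Let $A$ be a finite set of them that spans it. Choose $Y\subset Y_0$, independent modulo $\cU$, and $c_y>0$ with $\sum A+\sum_{y\in Y} c_yy\in\cU$. Put $V=A\cup Y$.

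We claim that a nontrivial nonnegative combination of $V$ lying in $\cU$ is a positive multiple of $w$. It suffices to consider a combination $p$ with minimal support $X$. Its $A$-part $a$ is nonzero, as $Y$ is independent modulo $\cU$. Since $a$ is within $\epsilon|a|$ of $\cU$, the $Y$-part has length $O(\epsilon|a|)$, with a constant depending only on $Y_0$ and $\cU$. So $p\in\relint\pos U$ if $\epsilon$ is small. By minimality, $\pos X\cap\pos U$ is the ray of $p$. Thus $p$ is a normal, and the claim follows from Step 1.

The claim shows that $V$ is separated from $0$. Applied to $\sum A+\sum c_yy$ and its small perturbations, it gives $w\in\relint\pos V$ and $\cU\cap\cV=\R w$.

In both cases $C=U\cup V$ is separated from $0$. Put $W=\cU+\cV$, and note that $\relint\pos V\subseteq\relint\pos C$.

\emph{Step 3: an affine lifting.} Let $B$ be the union of the faces $F(K_W,p)$ with $p\in\relint\pos C$. For $z\in B$, consider the fibre $\Phi(z)=\{\eta\in W^\perp:z+\eta\in K\}$. We find an affine map $s:W\to W^\perp$ such that $s(z)$ is interior to $\Phi(z)$, relative to $W^\perp$, for all $z\in B$.

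Fix $g\in F(K_W,w)$ and a nonzero $e\in W^\perp$. Let $x$ maximize $\ip e\cdot$ on $g+\Phi(g)$. This fibre is cut out by the normals outside $W$. By duality, there are sums $\sum t_j\in e+W$ of at most $n$ such normals with $\sum(h(t_j)-\ip{t_j}x)\to0$.

The $t_j$ stay bounded. Otherwise, after rescaling, we obtain limit vectors, not all zero, that support $K$ at $x$ and have a sum $p\in W$. They lie in $T(w+\epsilon p)\subseteq\pos C$ for small $\epsilon>0$, contrary to Lemma \ref{lem:roof}(b).

Passing to the limit and using Carath\'eodory's theorem, we get a vector $y_e\in e+W$ that is a sum of normals which are independent modulo $W$ and support $K$ at $x$. By Lemma \ref{lem:roof}(a), $F(y_e)$ has a point over every $z\in B$. Hence
\begin{equation}\label{eq:fibre}
h_{\Phi(z)}(e)=h(y_e)-\ip{y_e}z\qquad(z\in B).
\end{equation}
Suppose $\Phi(z)$ has width zero in direction $e$, where $z\in F(K_W,p)$ and $p\in\relint\pos C$. Then $p,y_e,y_{-e}$ support $K$ at a common point, so $y_e\in T(p+\epsilon(y_e+y_{-e}))\subseteq W$, which is false. Thus $\Phi(z)$ has interior points, and its Steiner point $s(z)$ is one of them. The Steiner point depends linearly on the support function, so $s$ extends to an affine map by \eqref{eq:fibre}.

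In particular, for $z\in B$ every vector supporting $K$ at $z+s(z)$ lies in $W$.

\emph{Step 4: parallel chords.} Let $v\in\relint\pos V$ and $z\in F(K_\cV,v)$. Apply Lemma \ref{lem:roof}(a) with $V$ in place of $C$ and with $Y=U\setminus\{u_i\}$, for $i=1,2$. We obtain points $z_i\in F(K_W,v)$ that project to $z$ and satisfy $\ip{u_j}{z_i}=h(u_j)$ for $j\ne i$.

Let $d\in W$ be orthogonal to $\cV$ and to the $u_j$ with $j\ge3$, with $\ip{u_2}d=1=-\ip{u_1}d$. Then $z_1-z_2=(\gamma+h(w)-\ip wz)d$. Put $\xi=\frac\gamma2(d+s(d)-s(0))$, which depends on neither $v$ nor $z$. The points $x_i=z_i+s(z_i)$ lie in $F(v)$, and
\begin{equation}\label{eq:chord}
x_1-x_2=2\Bigl(1+\frac{h(w)-\ip wz}{\gamma}\Bigr)\xi .
\end{equation}
Write $S_t=\sigma(\cdot,(1+t)\xi)$ for those $t\geq 0$ for which it is defined. By \eqref{eq:chord}, $S_0$ vanishes on $\relint\pos V$. If $x\pm(1+t)\xi\in K$, then $\ip{u_i}x\le h(u_i)-(1+t)\gamma/2$ for $i=1,2$. Adding the inequalities of the other $u_i$ gives
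\begin{equation}\label{eq:lower}
S_t(w)\ge\gamma t .
\end{equation}

\emph{Step 5: contradiction in Case A.} Fix distinct $v_j,v_l\in V$. Choose $z\in F(K_\cV,w)$ at which all of $V\setminus\{v_l\}$ support $K_\cV$. Then $x_1-x_2=2\xi$.

Every vector of $\pos C$ is of the form $u+v$ with $u\in\pos(U\setminus\{u_i\})$ for some $i$ and $v\in\pos V$. By the additivity in Lemma \ref{lem:roof}(a), the only normals in $\pos C$ are thus those of $C\cup\{w\}$, up to scaling. A vector $a$ supporting $K$ at $x_i$ lies in $W$ by Step 3, hence in $T(w+\epsilon a)\subseteq\pos C$. So the normal cone at $x_i$ is generated by $w$, $U\setminus\{u_i\}$ and $V\setminus\{v_l\}$.

Choose $\eta$ with $\ip{u_1}\eta=\ip{u_2}\eta=-\gamma/2$ that is orthogonal to the other members of $C\setminus\{v_l\}$. Choose $\eta_0$ having negative products with all of $C$. For each $\epsilon>0$, the points
\[
x_1+t(\eta+\epsilon\eta_0+\xi),\qquad x_2+t(\eta+\epsilon\eta_0-\xi)
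\]
lie in $K$ for small $t>0$, because the two directions have negative products with the generators of the respective normal cones. The points differ by $2(1+t)\xi$, so $S_t(v_j)\le\epsilon t|\ip{v_j}{\eta_0}|$. Hence $S_t(w)\le\sum_jS_t(v_j)=o(t)$, contrary to \eqref{eq:lower}.

\emph{Step 6: contradiction in Case B.} Take normals $y_k\to w$ that are not multiples of $w$. Put $p_k=y_k-\epsilon_kw$ with $\epsilon_k\downarrow0$; we may assume $p_k\in\relint\pos V$. Since $y_k$ is extreme, $F(p_k)$ and $F(w)$ are disjoint. By \eqref{eq:chord} there is $t_k>0$ with $S_t(p_k)=0$ for $0\le t\le t_k$.

By convexity in $t$, we have $0\le S_t/t\le S_{t_1}/t_1$ on $\relint\pos V$ for $0<t\le t_1$. The convex functions $S_t/t$ therefore have a common Lipschitz constant $M$ near $w$ in $\cV$. Now \eqref{eq:lower} gives $\gamma\le M|p_k-w|$ for all large $k$, which is absurd.
\end{proof}

The next step resembles the density of iterated segment crossings in the plane \cite{gk}, but has a short direct proof.

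\begin{proposition}\label{prop:rect}
The crossing $w$ lies in a core.
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:key} to both $U$ and $V$. After scaling, we get normals $w+u$ and $w+v$, where $u,v$ are nonzero, $u\in\pos U_1$ and $v\in\pos V_1$ for proper subsets $U_1\subset U$ and $V_1\subset V$. The sets
\[
I=\{\alpha\ge0:w+\alpha u\in N\},\qquad J=\{\beta\ge0:w+\beta v\in N\}
\]
are closed and contain $1$. Let $\alpha\in I$ and $\beta\in J$. Since $\{w\}\cup U_1\cup V_1$ is independent, $\pos(\{w+\alpha u\}\cup V_1)$ and $\pos(\{w+\beta v\}\cup U_1)$ meet in the ray of $t=w+\alpha u+\beta v$. So $t\in N$.

Let $b>0$ be the largest coefficient of $v$ with respect to $V$. Then $bw-v\in\pos V_2$ for a proper subset $V_2\subset V$. The cones $\pos(\{t\}\cup V_2)$ and $\pos U$ meet in the ray of $(1+b\beta)w+\alpha u$. Hence $\alpha/(1+b\beta)\in I$. Symmetrically, $\beta/(1+a\alpha)\in J$ for a constant $a>0$.

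The second rule produces arbitrarily small positive $\beta\in J$. The first one then shows that $I$ is dense in $[0,1]$. So $I$, and likewise $J$, contains $[0,1]$. The cone over $w+[0,1]u+[0,1]v$ is thus a three-dimensional convex cone in $N\cup\{0\}$, and it lies in a maximal one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A generating body without a core has no conical circuit, by Proposition \ref{prop:rect}.

Conversely, let $K$ be strongly monotypic. It has no core, since a three-dimensional convex cone contains a conical circuit. Using the halfspaces of a dense sequence of normals, write $K$ as the intersection of a decreasing sequence of polytopes $P_k$ whose facet normals lie in $N$. They satisfy Condition $DD$, so they are generating by \cite[Theorem 6]{bui} and \cite{mss}. Any intersection of translates of $K$ is the decreasing limit of the corresponding intersections for $P_k$, and being a summand is preserved in the limit.
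\end{proof}

\section{Curvature over a core}\label{sec:core}
In this section $K$ is generating, $Q$ is a core and $W=\spn Q$. A \emph{$W$-circuit} is a subset $Z\subset N\setminus W$ that is minimally dependent modulo $W$. It carries a relation $\sum\lambda_zz=\rho\in W$, unique up to scaling.

\begin{lemma}\label{lem:core}
(a) If two convex cones in $N\cup\{0\}$ have dimension at least $3$ and their spans meet nontrivially, then their sum lies in $N\cup\{0\}$.

(b) If the relation of a $W$-circuit has coefficients of both signs, then $\rho=0$.

(c) Let $0\ne u\in\relint Q$ and $z\in F(K_W,u)$. Then $K_W$ is smooth at $z$, and $K$ coincides with $K_W+W^\perp$ near some point of $K$ over $z$.
\end{lemma}
\begin{proof}
(a) Let $p\neq0$ lie in both spans. Let $q_1,q_2$ be relative interior points of the cones with $q_1,q_2,p$ independent. For small $\epsilon$, the pairs $\{q_1,q_2\}$ and $\{q_1+\epsilon p,q_2-\epsilon p\}$ form a conical circuit, so $q_1+q_2\in N$. Such sums are dense in the sum of the cones.

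(b) After scaling, $\sum Z^+-\sum Z^-=\rho$ with $Z^+,Z^-$ nonempty. Suppose $\rho\neq0$. Take $q\in\relint Q$ not parallel to $\rho$ and a small $\epsilon>0$. The cones $\pos(\{q\}\cup Z^+)$ and $\pos(\{q+\epsilon\rho\}\cup Z^-)$ meet in the ray of $q+\epsilon\sum Z^+$, which is therefore a normal. Varying $q$ and $\epsilon$, we find a convex cone in $N\cup\{0\}$ whose span strictly contains $W$. By (a), this contradicts the maximality of $Q$.

(c) If $p\in W$ supports $K_W$ at $z$, then $p\in T(u+\epsilon p)$, and $u+\epsilon p\in N$ for small $\epsilon$. So $p$ is a multiple of $u$, which proves smoothness.

Next, the unit normals outside $W$ form a compact set. Otherwise some of them, $y_k$, tend to $p\in W$. Modulo $W$, write $y_k$ as a positive combination of normals that are independent modulo $W$ and come from a fixed finite set. The coefficients tend to $0$, so we get $W$-circuits with both signs and $\rho\to p\ne0$, contrary to (b).

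Minimize $\max_y(\ip yx-h(y))$ over $x\in z+W^\perp$, where $y$ runs through this compact set. The minimum is at most $0$. If it were $0$, some convex combination $p$ of vectors $y$ supporting $K$ at the minimizer would lie in $W$. These $y$ would then lie in $T(u+\epsilon p)\subset W$. So the minimum is negative, and near the minimizer $K$ is defined by normals in $W$ alone.
\end{proof}

Let $\sigma_W$ be the function $\sigma$ of $K_W$. Projecting chords shows that $\sigma_W\le\sigma$ for $u,\xi\in W$. If $u$ ranges over a compact subset of $(\relint Q)\setminus\{0\}$ and $\xi\in W$ is small enough, optimal chords of $K_W$ lie close to the corresponding faces and can be lifted by Lemma \ref{lem:core}(c). Then $\sigma_W(u,\xi)=\sigma(u,\xi)$, so $\sigma_W$ inherits convexity in $u$ there.

Fix a unit vector $u_0\in\relint Q$. Choose coordinates $W=\R^m\times\R$, where $m\ge2$, with $u_0=(0,-1)$. Let $f$ be the convex function whose graph is the lower boundary of $K_W$. Its conjugate is $\varphi(p)=h(p,-1)$. Let $P\subset\R^m$ be a closed ball about $0$, of radius $r$, with $2P\times\{-1\}\subset\relint Q$. By Lemma \ref{lem:core}(c), there is an open set on which $f$ is $C^1$ and which is the full preimage of the interior of $2P$ under $\partial f$.

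For $p\in2P$ and $|\xi|\le\delta$, with $\delta$ small, put
\begin{equation}\label{eq:s}
s(p,\xi)=\sigma_W\bigl((p,-1),(\xi,\ip p\xi)\bigr)=\min_x\max\{\omega_p(x+\xi),\omega_p(x-\xi)\},
\end{equation}
where $\omega_p(x)=f(x)-\ip px+\varphi(p)\ge0$. This function is convex in $\xi$, and it is \emph{convex in $p$ along every line orthogonal to $\xi$}. Below, $C$ denotes various constants and $A[\xi]=\ip{A\xi}\xi$.

\begin{proposition}\label{prop:bound}
We have $s(p,\xi)\le C|\xi|^2$ for $p\in P$.
\end{proposition}
\begin{proof}
Call $a\in2P$ \emph{good} if $s(a,\xi)\le C_a|\xi|^2$ for some $C_a$. By \eqref{eq:s}, the gradient of $f$ at a point of twice differentiability is good. By Alexandrov's theorem and the continuity of $\nabla f$, good points are dense.

For $\tau>0$, let $M<\infty$ be the supremum of $s(p,\xi)/(|\xi|^2+\tau)$ over $p\in P$ and $|\xi|\le\delta$. Fix $\epsilon>0$. For each $p\in P$ there are good points $a_1,a_2$ within $\epsilon$ of $p$ such that the unit vectors $e_i=(p-a_i)/|p-a_i|$ satisfy $|\ip{e_1}{e_2}|<\frac12$ and each $p+\frac r2e_i$ is interior to $P$. These conditions are open in $p$, so finitely many good points serve all of $P$.

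Write $\xi=(\xi_1+\xi_2)/2$ with $\xi_i\perp e_i$ and $|\xi_i|\le c|\xi|$, where $c\ge1$ is an absolute constant. For $|\xi|\le\delta/c$, the two convexity properties give
\[
s(p,\xi)\le\max_i s(p,\xi_i)\le\max_i\Bigl(s(a_i,\xi_i)+\frac{2\epsilon}r\,s\bigl(p+\tfrac r2e_i,\xi_i\bigr)\Bigr).
\]
For larger $\xi$, the quotient $s/|\xi|^2$ is bounded anyway. Thus $M\le C_\epsilon+2\epsilon c^2M/r$, with $C_\epsilon$ independent of $\tau$. Take $\epsilon=r/(4c^2)$ and let $\tau\to0$.
\end{proof}

\begin{proposition}\label{prop:C2}
For $p\in\frac12P$, the limit $A(p)[\xi]=\lim_{\lambda\to0}2s(p,\lambda\xi)/\lambda^2$ exists and is a quadratic form depending continuously on $p$. On the open set where $\nabla f$ is interior to $\frac12P$, the function $f$ is $C^2$ and $D^2f=A(\nabla f)$.
\end{proposition}
\begin{proof}
The functions $2s(p,\lambda\xi)/\lambda^2$ are uniformly bounded for bounded $\xi$. By convexity, on $\frac12P\times\{|\xi|\le2\}$ they are uniformly Lipschitz in $\xi$, and in $p$ along $\xi^\perp$.

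They are also equicontinuous in $p$. Indeed, let $|\xi|=1$, and let $\epsilon=|p-p'|$ be small. Move $p$ a distance $\sqrt\epsilon$ orthogonally to $\xi$, to a point $p''$. Replace $\xi$ by its projection onto $(p'-p'')^\perp$, move from $p''$ to $p'$, and restore $\xi$. Each of the four steps changes the value by $O(\sqrt\epsilon)$.

Using the minimizer $x$ of \eqref{eq:s} and the points $x\pm\xi$ in the definition of the conjugate, we get
\[
\varphi(p+q)+\varphi(p-q)-2\varphi(p)\ge2\ip q\xi-2s(p,\xi).
\]
By Proposition \ref{prop:bound}, the left side is at least $|q|^2/C$ for small $q$. So at almost every $p$, the function $\varphi$ has a second order expansion with positive definite matrix $D^2\varphi(p)$. By conjugation, $\omega_p$ then has a second order expansion at its unique zero, with the inverse matrix. By \eqref{eq:s}, the limit $A(p)$ exists for such $p$ and equals $(D^2\varphi(p))^{-1}$. Equicontinuity gives the first assertion.

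Wherever $f$ is twice differentiable, \eqref{eq:s} gives $A(\nabla f)\le D^2f$. For the reverse inequality, fix $p_0$ and let $H=A(p_0)+\epsilon I$. Near $p_0$ we have $D^2\varphi\ge H^{-1}$ almost everywhere. This also holds in the sense of distributions, since the singular part of $D^2\varphi$ is nonnegative. Thus, if $p=\nabla f(x)$ and $p'=\nabla f(x')$ are near $p_0$, then $H^{-1}[p-p']\le\ip{x-x'}{p-p'}$. By the Cauchy--Schwarz inequality, the right side is at most $H[x-x']$. So $\nabla f$ is locally Lipschitz and $D^2f\le A(\nabla f)$ almost everywhere. Equality follows, and since $A(\nabla f)$ is continuous, $f$ is $C^2$.
\end{proof}

\begin{proposition}\label{prop:positive}
The form $A(0)$ is positive definite.
\end{proposition}
\begin{proof}
We begin with an estimate of Korn type. The Lipschitz bound above gives
\[
|(A(p)-A(p'))[\xi]|\le C|p-p'|\,|\xi|^2\qquad\text{for }\xi\perp p-p'.
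\]
Let $p,k$ be small, let $\Pi$ be a two-dimensional subspace containing $k$, and let $J$ be a rotation of $\Pi$ by a right angle. For $q\in\Pi$ with $|q|\le|k|$ and $j=0,1,2,3$, we obtain
\[
A(p+jk)[J(q-jk)]=A(p+q)[J(q-jk)]+O(|k|^3).
\]
The main term on the right is quadratic in $j$, so its third difference vanishes. The third difference of the left side is a quadratic polynomial in $q$, which is thus $O(|k|^3)$ on the disc $|q|\le|k|$. Its homogeneous quadratic part is $(\Delta^3_kA(p))[Jq]$, where $\Delta_k^3$ is the third difference with step $k$. As $\Pi$ is arbitrary, $\Delta_k^3A(p)=O(|k|)$.

By Marchaud's inequality \cite[Chapter 2]{dl}, a continuous function on an interval with third differences $O(t)$ has modulus of continuity $O(t\log(1/t))$. Applied along lines through $0$, this yields $\|A(p)-A(0)\|\le C|p|\log(1/|p|)$ for small $p$.

Suppose $A(0)d=0$ with $d\ne0$. Let $x_0$ maximize $\ip d\cdot$ on the compact set $\{\nabla f=0\}$. The curve $p(t)=\nabla f(x_0+td)$ satisfies $p(0)=0$ and
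\[
|p'|=|A(p)d|\le C|p|\log(1/|p|).
\]
The reciprocal of $t\log(1/t)$ is not integrable at $0$. By Osgood's uniqueness criterion, $p(t)=0$ for small $t>0$, contrary to the choice of $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
By Propositions \ref{prop:C2} and \ref{prop:positive}, $\varphi$ is $C^2$ near $0$ with Hessian $A^{-1}$. Since $u_0$ was arbitrary, this proves the regularity and also
\[
\II_u[\xi]=\lim_{\lambda\to0}2\sigma_W(u,\lambda\xi)/\lambda^2\qquad(\xi\in W\cap u^\perp).
\]
Convexity of $\sigma_W$ on the segment $[u,v]$ now gives \eqref{eq:mtw}. (If the segment contains $0$, the inequality is trivial.)

It remains to prove uniqueness. The body $K$ is a nontrivial direct sum exactly when $N$ lies in the union of two complementary proper subspaces. If this is not so, then $N$ is connected as a matroid: any two of its elements lie in a common circuit.

Let $Q'$ be another core. By Lemma \ref{lem:core}(a), its span meets $W$ only in $0$. Take a circuit through an element of $Q$ and some $b\in\relint Q'$. Its part outside $W$ is independent, but has a relation modulo $W$ involving $b$. So $b$ lies in a $W$-circuit $\{b\}\cup Z$ with
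\[
b+\sum_{z\in Z}\lambda_zz=\rho\ne0,
\]
and all $\lambda_z>0$ by Lemma \ref{lem:core}(b). If some $c\in Q'$ were outside $W+\spn Z$, the substitution $b=(b+c)-c$ would contradict that lemma.

Hence any $b'\in Q'$ close to $b$ has a relation $b'+\sum\lambda'_zz=\rho'\in W$ with all $\lambda'_z>0$. Eliminating any one $z$ from the two relations gives a $W$-circuit in which $b,b'$ have opposite signs. So $\rho'=(\lambda_z'/\lambda_z)\rho$ for every $z$. All these ratios are then equal, and $b'$ is a multiple of $b$. This contradicts $\dim Q'\ge3$.
\end{proof}

\section{Smooth bodies and centrally symmetric bodies}\label{sec:classes}
\begin{proof}[Proof of Theorem \ref{thm:smooth}]
If $K$ is smooth, every nonzero vector is a normal and $\R^n$ is a core. So (i) implies (iii) by Theorem \ref{thm:core}.

Assume (iii). Then $K$ is smooth and strictly convex, and we must show that $\sigma(\cdot,\xi)$ is convex. We may assume that $L$ has interior points, as otherwise it is a single point. Fix $u\ne0$, a direction $q$, and a maximizer $(a,b)$ in \eqref{eq:dual}. If $a$ or $b$ is zero, then $\sigma(\cdot,\xi)$ has a linear minorant touching it at $u$.

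Otherwise, note that the conjugate of the form $\frac12D^2h(a)$ is $\frac12\II_a$ on $a^\perp$ and $+\infty$ elsewhere. Conjugating \eqref{eq:mtw} therefore gives a splitting $q=q_1+q_2$ with
\[
D^2h(a)[q_1]+D^2h(b)[q_2]\le D^2h(u)[q].
\]
Insert $(a+tq_1,b+tq_2)$ into \eqref{eq:dual}. We get a $C^2$ minorant of $t\mapsto\sigma(u+tq,\xi)$ that touches it at $t=0$ and has a nonnegative second derivative there. A continuous function with such minorants at all points of a line is convex. This applies to all lines missing $0$, and by continuity $\sigma(\cdot,\xi)$ is convex. So (iii) implies (i) and (ii).

Assume (ii). For $d\ne0$, the boundary points at which a nonzero vector of $d^\perp$ supports $K$ form a closed set, which projects injectively into the boundary of $K_{d^\perp}$. By invariance of domain, it is nowhere dense in $\partial K$. So $N$ is not covered by finitely many hyperplanes through $0$, and it contains infinitely many unit vectors in general linear position. Infinitely many of them lie in a small cap, and by the Erd\H os--Szekeres theorem some $n+1$ of these are in conical position. By Theorem \ref{thm:main}, there is a core $Q$. By Lemma \ref{lem:core}(c) and strict convexity, it spans $\R^n$.

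Suppose $y\in N\setminus Q$. An isolated ray of normals would belong to a facet, so there are normals $y_k\to y$ not parallel to $y$. For generic $q$ in the interior of $Q$ and large $k$, the pairs $\{y,q\}$ and $\{y_k,q+y-y_k\}$ form a conical circuit. Thus $y+Q\subseteq N\cup\{0\}$, contrary to the maximality of $Q$. Hence $N\subseteq Q$. Since $N$ positively spans $\R^n$, we get $Q=\R^n$. Every normal cone is then a ray, which is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symmetric}]
A direct sum is generating if and only if its summands are. By Theorem \ref{thm:smooth}, it suffices to show that an indecomposable generating body with $N=-N$ and $n\ge3$ is smooth.

Some circuit of $N$ has at least four elements. Indeed, take independent $a,b,c\in N$. If all circuits had at most three elements, connectedness would give circuits $\{a,b,x\}$ and $\{a,c,y\}$, and then $\{b,c,x,y\}$ would be a circuit. Changing signs and scaling, we obtain a conical circuit, and hence a core $Q$.

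Now $-Q$ is also a core, so $Q$ equals its span $W$ by Lemma \ref{lem:core}(a). Changing signs again, Lemma \ref{lem:core}(b) gives $\rho=0$ for every $W$-circuit. Therefore $\spn(N\setminus W)\cap W=\{0\}$. As $K$ is indecomposable, $W=\R^n$ and $K$ is smooth.
\end{proof}

\begin{remark}\label{rem:half}
\upshape Symmetry cannot be dropped, even if strongly monotypic summands are allowed. For $n\ge3$, the half-ball $K=\{x:|x|\le1,\ x_n\ge0\}$ is indecomposable, is not smooth, and has the core $\{u_n\ge0\}$. We check that it is generating.

Let $L=K\cap(K+t)$ with $t_n\ge0$. By a limit argument, we may assume that $L$ has interior points. Let $u$ support $L$ at $a$, and put $b=a-t$. It suffices to find $z\in F(K,u)$ with $L-a\subseteq K-z$, since then $h-h_L$ has a linear minorant touching it at $u$.

Write $u=\alpha a+\beta b-\gamma e_n$ with nonnegative coefficients, which vanish unless $|a|=1$, $|b|=1$ and $b_n=0$, respectively. If $\alpha=\beta=0$, take $z=b$. Otherwise scale so that $\alpha+\beta=1$, and put
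\[
c=\alpha a+\beta b-\min\{\gamma,\alpha a_n+\beta b_n\}\,e_n.
\]
Then $|c|\le1$ and $c_n\ge b_n$. Every $\xi\in L-a$ satisfies $|\xi|^2+2\ip c\xi\le0$ and $\xi_n\ge-b_n$. Hence $c\ne0$, and $z=c/|c|$ has the required properties.
\end{remark}

\end{document}
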